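\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thmP}{Theorem P}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\GG}{\mathcal G}
\newcommand{\GT}{\mathcal{GT}}
\newcommand{\GS}{\mathcal{GS}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\begin{document}
\title[The threshold for generic rationality]{The regularity threshold for generic rationality of boundary operators in the Novikov complex}
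\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Novikov incidence coefficients}
Let $M$ be a closed connected manifold of dimension $n\ge2$. Let $f:M\to S^1$ be a Morse map inducing an epimorphism of fundamental groups, and let $S(f)$ be its critical set. As in \cite{P3}, an \emph{$f$-gradient} is a $C^\infty$ vector field $v$ such that $df(v)>0$ off $S(f)$ and each point of $S(f)$ is a hyperbolic zero whose stable and unstable subspaces are orthogonal for the Hessian. By a \emph{trajectory} of $v$ we always mean a descending one, that is, an integral curve of $-v$. The descending and ascending manifolds of $p\in S(f)$ are written $D(p,v)$ and $D(p,-v)$. We write $\GG(f)$ for the set of $f$-gradients, and $\GT(f)$ for the subset of \emph{transverse} ones, for which all these manifolds meet transversally.

A connected regular covering of $M$ with group $G$ is \emph{admissible} if $f_*$ factors through a homomorphism $\xi:G\to\Z$. Let $v\in\GT(f)$ and $\ind p=\ind q+1$. Choose lifts $\wh p,\wh q$ and orient the descending manifolds. If $n_g$ is the algebraic number of trajectories from $\wh p$ to $\wh qg$, the \emph{incidence coefficient}
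\[
\wh n(p,q;v)=\sum_{g\in G}n_g\,g
\]
belongs to the Novikov completion of $\Z G$. These series are the matrix entries of the boundary operators in the Novikov complex \cite{N1}. For $G=\Z$ one obtains the ordinary coefficients $n(p,q;v)\in\Z((t))$.

Consider the square matrices $A$ over $\Z G$ with entries supported in $\xi^{-1}(-1)$. A series is \emph{rational} if it lies in the ring generated by $\Z G$ and the entries of all the matrices $(1-A)^{-1}$. This is the ring $\operatorname{Im}\ell$ of \cite{P3}. A series is \emph{of type $(\mathcal L)$} if it equals $g_1Y(1-A)^{-1}Xg_2$, where $g_1,g_2\in G$ and $Y,X$ are a row and a column over $\Z[\operatorname{Ker}\xi]$. For $G=\Z$ the rational series are the fractions $P(t)/t^kQ(t)$ with $P,Q\in\Z[t]$ and $Q(0)=1$.

\subsection{The rationality property}
Novikov conjectured that the coefficients of $n(p,q;v)$ grow at most exponentially; versions of the conjecture appear in \cite{Ar,N2}. According to \cite[\S1.1.4]{P3}, Farber and Vogel proposed the stronger property of rationality. Pajitnov established it on a $C^0$-open and $C^0$-dense set of transverse gradients \cite{P1,P2,P3}. We use his result in the following form.

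\begin{thmP}[{\cite[Proposition 5.4, Theorems 5.5 and 5.14]{P3}}]
Every $v\in\GT(f)$ is a uniform limit of transverse gradients which equal $v$ near $S(f)$ and whose incidence coefficients, for every admissible covering, are of type $(\mathcal L)$.
\end{thmP}

Burghelea and Haller \cite{BH} used Pajitnov's construction to show that exponential growth of the volume of descending manifolds is $C^0$-dense, and they conjectured its $C^1$-density. Farber and Ranicki \cite{FR} constructed an algebraic complex over the localized ring, which is compared with the geometric complex in \cite{CR}. Coefficients which are infinite series are constructed in \cite{P2,LM}, and coefficients with arbitrarily small radius of convergence in \cite{P4}. These works do not decide whether Theorem P is peculiar to the $C^0$ topology.

\subsection{The contents of the paper}
We determine the H\"older and first order Sobolev topologies in which Theorem P holds.

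\begin{defi}
A \emph{forbidden connection} is a non-constant trajectory from a critical point $p$ to a critical point $q$ with $\ind p\le\ind q$. An $f$-gradient is \emph{stable} if it has a $C^0$-neighborhood in $\GG(f)$ no member of which has a forbidden connection. The stable gradients form a $C^0$-open set $\GS(f)$.\hfill$\triangle$
\end{defi}

\begin{thmA}
\begin{enumerate}
\item For every $v\in\GG(f)$ there are gradients $v_i\in\GS(f)\cap\GT(f)$, equal to $v$ near $S(f)$, which converge to $v$ in $W^{1,r}$ for every $r<\infty$, and hence in $C^\alpha$ for every $\alpha<1$.
\item If $v\in\GS(f)\cap\GT(f)$, then its incidence coefficients for every admissible covering are of type $(\mathcal L)$. In particular each $n(p,q;v)$ is a rational function.
\item For such $v$ there is $\delta>0$ such that every $w\in\GT(f)$ which equals $v$ near $S(f)$ and satisfies $\|w-v\|_{C^0}<\delta$ has the same incidence coefficients as $v$.
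\end{enumerate}
\end{thmA}

At the endpoints $r=\infty$ and $\alpha=1$ both scales give the $C^1$ topology on smooth fields. There the conclusion fails, and even density is lost.

\begin{thmB}
For every $n\ge4$ there are a closed $n$-manifold $M$, a Morse map $f:M\to S^1$, critical points $p,q$ of indices $2,1$, and a non-empty $C^1$-open set $\mathcal U\subset\GG(f)$ with the following property. For no $w\in\mathcal U\cap\GT(f)$ is the coefficient $\wh n(p,q;w)$ of the universal covering rational.
\end{thmB}

In the smooth topology two commuting variables already give an obstruction.

\begin{thmC}
For every $n\ge4$ there are a closed $n$-manifold $M$, a Morse map $f:M\to S^1$, critical points $p,q$ of indices $2,1$, an admissible covering with group $\Z^2$, and a non-empty $C^2$-open set $\mathcal U\subset\GG(f)$ with the following property. For no $w\in\mathcal U\cap\GT(f)$ is $\wh n(p,q;w)$ a quotient of two Laurent polynomials.
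\end{thmC}

Parts (2) and (3) of Theorem A are proved in Section 2, and part (1) in Section 3. Section 4 contains a construction of gradients, which is applied to Theorem B in Section 5 and to Theorem C in Section 6.

\subsection{Outline of the proofs}
Pajitnov makes the gradient descent map cellular by pushing an entire level surface towards the skeleta of a fine handle decomposition; compare \cite{SS} for diffeomorphisms. We keep the idea of cellular approximation, but push only on a set of small volume which every long trajectory must visit. That set comes from a Rokhlin tower argument for a non-invariant measure, of the kind used in \cite{AB}. The push is a Sobolev vector field which reaches the skeleta in finite time. Between two visits general position suffices.

For Theorem B we place a blender of Bonatti and D\'\i az \cite{BD} between $p$ and $q$. We then apply the Hankel rank criterion from the theory of non-commutative series \cite{Fl}.

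For Theorem C we locate an arc of poles of the incidence coefficient. The Sobolev estimate needed for this follows the transversality method of \cite{AGT,Ts}. If the coefficient were rational, analytic continuation of the arc would produce a pole which is incompatible with the integrality of the series.

\subsection{Further remarks}
Theorems B and C concern coverings larger than the infinite cyclic one. We do not decide whether gradients with rational ordinary coefficients $n(p,q;v)$ are $C^1$-dense, nor whether the set in Theorem C can be taken $C^1$-open.

\subsection{Terminology}
Throughout, $m=n-1$. A subset of a manifold has \emph{dimension $\le k$} if it is covered by countably many Lipschitz images of subsets of $\R^k$. Such bounds add under products. We use two standard facts.

\smallskip
\noindent(KS) \emph{Every $f$-gradient $v$ is a $C^\infty$ limit of transverse $f$-gradients which equal $v$ near $S(f)$ and have only hyperbolic, hence countably many, closed orbits.} This is the relative Kupka--Smale theorem; see \cite{Pe} and \cite[Proposition 1]{BH}.

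\smallskip
\noindent(BT) \emph{Suppose that gradients $w_i$ of a Morse function on a compact cobordism converge uniformly to a gradient $v$. Then every sequence of maximal trajectories of the $w_i$ has a subsequence converging, together with its end points, to a possibly broken trajectory of $v$.} The usual proof applies, because integral curves on bounded time intervals depend continuously on the field in the $C^0$ topology \cite[\S2.6]{P3}.

\section{Incidence coefficients of stable gradients}

Here we prove parts (2) and (3) of Theorem A. Let $v\in\GS(f)\cap\GT(f)$. Choose $\delta$ so that no gradient at $C^0$-distance less than $\delta$ from $v$ has a forbidden connection. Let $\mathcal N$ consist of those gradients in this ball which equal $v$ in some neighborhood of $S(f)$. This set is convex. We give it the $C^1$ topology, in which its transverse members are dense by (KS).

Fix an admissible covering, points $p,q$ with $\ind p=\ind q+1$, and $g\in G$. In the infinite cyclic covering take a compact cobordism $W$, bounded by two regular levels, which contains the images of $\wh p$ and $\wh qg$.

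Let $u\in\mathcal N$. By the rearrangement lemma \cite[\S2.1.5]{P3}, $u$ is a gradient of a Morse function $\phi$ on $W$ whose critical values are ordered by index, and which differs from the lift of $f$ by a constant near each critical point. Every $w\in\mathcal N$ close to $u$ is also a $\phi$-gradient. Take a regular level of $\phi$ separating the indices $\ind q$ and $\ind p$. The descending and ascending manifolds of our two points meet this level in compact spheres, since $w$ has no forbidden connection. The spheres depend continuously on $w$. Thus the intersection index of their lifts to the covering is constant for $w$ near $u$. For transverse $w$ this index is $n_g$.

So each point of the connected space $\mathcal N$ has a neighborhood on whose transverse members $n_g$ is constant. By density, $n_g$ is constant on $\mathcal N\cap\GT(f)$, which proves (3). By Theorem P this set contains a gradient with coefficients of type $(\mathcal L)$, which proves (2).\hfill$\square$

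\section{Regularizing the gradient descent on a set of small volume}

In this section we prove part (1) of Theorem A. By (KS) we may assume that $v$ is transverse and has countably many closed orbits.

\subsection{The descent relation}
Cover a regular level of $f$ by finitely many coordinate balls. Take the same number of nearby regular levels, and move one ball into each of them by the flow. Let $V$ be the union of these levels and $\Delta\subset V$ the union of the open balls. We identify a neighborhood of $\overline\Delta$ with an open subset of $\R^m$. A trajectory which crosses $V$ infinitely often crosses $\Delta$ infinitely often.

Choose a thin collar $V\times[0,1]\subset M$ with coordinates $(x,s)$, such that $f$ depends only on $s$ on each component and $-v=\rho\,\partial_s$ with $\rho>0$. The closure $W$ of its complement is a cobordism on which $f$ lifts to a real function. We identify both the top and the bottom of $W$ with $V$. Descent through $W$ is then a diffeomorphism $\varphi$ between open subsets of $V$.

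Let $0\le k\le m-1$. Denote by $A_k$ the trace, on the bottom of $W$, of the descending manifolds in $W$ of the critical points of index $\le k+1$. Denote by $B_k$ the trace, on the top of $W$, of the ascending manifolds in $W$ of the critical points of index $\ge k+1$. Put
\[
R_v=\operatorname{graph}\varphi\ \cup\ \bigcup_k B_k\times A_k\ \subset\ V\times V .
\]
The index decreases along a broken trajectory of $v$. Hence $R_v$ contains the pair of end points of every broken trajectory crossing $W$, and by (BT) the sets $A_k,B_k,R_v$ are compact. Their dimensions are at most $k$, $m-k-1$ and $m$ respectively. An \emph{$\eta$-chain} is a sequence $(x_i)$ with $\dist((x_i,x_{i+1}),R_v)\le\eta$ for all $i$.

\begin{lemm}\label{tower}
For every $\epsilon>0$ there are an open set $O\subset\Delta$ with $\vol O<\epsilon$, a compact set $K\subset O$, an integer $N$ and $\eta_0>0$ such that every $\eta_0$-chain $x_0,\dots,x_N$ has a term in $K$.
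\end{lemm}

\begin{proof}
Let $E$ be the Borel set of non-periodic points of $\Delta$ at which all positive iterates of $\varphi$ are defined. The first return map $\sigma:E\to E$ is a Borel injection without periodic points. Fix $L>\vol\Delta/\epsilon$. Call a set \emph{sparse} if it contains no pair $x,\sigma^jx$ with $1\le j\le L$.

If $(U_i)$ is a countable base of $V$, the sets $E_i=(E\cap U_i)\setminus\bigcup_{j=1}^L\sigma^{-j}U_i$ are sparse and cover $E$. For $i=1,2,\dots$ select all points of $E_i$ which are not within $L$ steps, in either direction, of a point selected earlier. The result is a sparse Borel set $S$ which meets every orbit segment of $2L+1$ points. The sets $S,\sigma^{-1}S,\dots,\sigma^{-L}S$ are disjoint, and each meets every forward orbit of $\sigma$. One of them has volume less than $\epsilon$. Add to it the countably many periodic points in $\Delta$, and enclose the result in an open set $O\subset\Delta$ of volume less than $\epsilon$. Then $O$ meets every forward $\varphi$-orbit which is defined for all time.

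Consider an infinite $0$-chain. Suppose that a step in $B_k\times A_k$ is followed, after some steps of $\varphi$, by a step in $B_l\times A_l$. Then a trajectory of $v$ goes from a point of index $\le k+1$ to a point of index $\ge l+1$, so $l<k$. Therefore the chain is eventually a $\varphi$-orbit, and it meets $O$.

Exhaust $O$ by compact sets $K_N\subset\Int K_{N+1}$. If for every $N$ some $(1/N)$-chain $x_0,\dots,x_N$ avoided $K_N$, a diagonal limit would be an infinite $0$-chain avoiding $O$.
\end{proof}

Fix a smooth function $\chi:V\to[0,1]$ which is supported in $O$ and equals $1$ near $K$.

\subsection{A field which collapses onto skeleta}
Let $b$ be a continuous odd $1$-periodic function which is smooth off $\frac12\Z$ and negative on $(0,\frac12)$. We require that $|b|$ be a constant multiple of $\tau\log^2\tau$ at small distance $\tau$ from $\frac12\Z$. Then $b'\in L^r[0,1]$ for every $r<\infty$, and we can normalize $b$ so that $\int_0^{1/2}|b|^{-1}=1$.

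The solutions of $\dot y=b(y)$ are the constants in $\frac12\Z$ and the functions $i\pm\beta(s-a)$ with $i\in\Z$, $a\in\R$. Here $\beta$ is a fixed Lipschitz function, equal to $\frac12$ for $s\le0$ and to $0$ for $s\ge1$. For $\delta>0$ put
\[
Y_0(x)=\delta\big(b(x_1/\delta),\dots,b(x_m/\delta)\big),\qquad Y=\chi Y_0 .
\]
Thus $Y$ is a continuous vector field on $V$. Let $R_Y$ be the set of pairs $(x(0),x(1))$, where $x(s)$ ranges over \emph{all} integral curves of $Y$. It is compact by the Arzel\`a--Ascoli theorem.

Let $S_k$ consist of the points of $\supp\chi$ with at least $m-k$ coordinates in $\delta\Z$. Let $S_k^*$ consist of the points of $\supp\chi$ with at least $k+1$ coordinates in $\delta(\frac12+\Z)$. These are compact sets of dimensions at most $k$ and $m-k-1$.

\begin{lemm}\label{collapse}
\begin{enumerate}
\item $R_Y$ has dimension $\le m$.
\item If $\delta$ is small, $(x,y)\in R_Y$ and $x\in K\setminus S_k^*$, then $y\in S_k$.
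\item $\|Y\|_{C^0}=O(\delta)$ and $\limsup_{\delta\to0}\|Y\|_{W^{1,r}}\le c_r\epsilon^{1/r}$, with $c_r$ independent of $\epsilon$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Along an integral curve of $Y$ we have $|\dot\chi|\le C\chi$. So a curve which meets $\{\chi=0\}$ is constant, and every other curve is a reparametrized integral curve of $Y_0$. The integral curves of $Y_0$ form countably many families $\gamma(\tau;a)$, $a\in\R^m$, which are Lipschitz in $(\tau,a)$. The reparametrization solves the Lipschitz equation $\dot\tau=\chi(\gamma(\tau;a))$, $\tau(0)=0$. Hence both end points are Lipschitz functions of $a$.

(2) For small $\delta$ the curve stays in $\{\chi=1\}$. At least $m-k$ coordinates of $x$ lie outside $\delta(\frac12+\Z)$, and each of them reaches $\delta\Z$ by time $1$.

(3) We have $|dY|\le\chi\sum_i|b'(x_i/\delta)|+C\delta|d\chi|$. By periodicity, $\int\chi^r|b'(x_i/\delta)|^r$ tends to $\int\chi^r\cdot\int_0^1|b'|^r$, and $\int\chi^r<\epsilon$.
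\end{proof}

\subsection{General position for chains}

\begin{lemm}\label{gp}
Let $\mathbf V$ be a closed $m$-manifold and let $R\subset\mathbf V\times\mathbf V$ have dimension $\le m$. For $0\le k\le m-1$ let $P_k,P_k^*\subset\mathbf V$ have dimensions $\le k$ and $\le m-k-1$. Given $L$, there is a diffeomorphism $\psi$, arbitrarily $C^\infty$-close to the identity, for which no sequence $y_1,x_1,\dots,y_j,x_j$ with $1\le j\le L$ satisfies, for any $k$,
\begin{equation}\label{chain}
y_1\in P_k,\qquad x_i=\psi(y_i),\qquad (x_i,y_{i+1})\in R,\qquad x_j\in P_k^* .
\end{equation}
\end{lemm}

\begin{proof}
In a shortest such sequence the $y_i$ are distinct, since the part between two equal terms can be deleted. Choose a finite-dimensional space $\mathcal P$ of vector fields which take arbitrary values at any $L$ distinct points. For example, embed $\mathbf V$ in a Euclidean space and project the polynomial fields of degree $\le L$. For small $\theta\in\mathcal P$ put $\psi(y)=\exp_y\theta(y)$.

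The tuples $(y_1,x_1,\dots,y_j,x_j)\in P_k\times R^{j-1}\times P_k^*$ form a set of dimension $\le jm-1$. If the $y_i$ are distinct and each $x_i$ is near $y_i$, the equations $\theta(y_i)=\exp_{y_i}^{-1}x_i$ define an affine subspace of $\mathcal P$ of codimension $jm$, which depends smoothly on the tuple. The union of these subspaces has dimension $\le\dim\mathcal P-1$. Thus almost every small $\theta$ works.
\end{proof}

\subsection{Perturbation of a given gradient}
Let $\mathbf V=V'\sqcup V''$ consist of two copies of $V$. Regard $R_Y$ as a subset of $V'\times V''$ and $R_v$ as a subset of $V''\times V'$, and let $R$ be their union. Put
\[
P_k=A_k\sqcup S_k,\qquad P_k^*=S_k^*\sqcup B_k ,
\]
where the first summands lie in $V'$ and the second in $V''$. Take $\delta$ small, and apply Lemma \ref{gp} with $L=2N+2$. We get $\psi=\psi'\sqcup\psi''$.

Define a field $Z_s$ on $V$, vanishing for $s$ near $0,\frac13,\frac23,1$, as follows. On the first and last thirds of $[0,1]$ it generates $C^\infty$-small isotopies from the identity to $\psi'$ and to $\psi''$. On the middle third it equals $a(s)Y$, where $a$ is a fixed bump function of integral $1$. Define a continuous field $v_*$ by
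\[
-v_*=\rho\,(\partial_s+Z_s)\ \text{ in the collar},\qquad v_*=v\ \text{ in }W .
\]

\begin{prop}\label{stable}
If $\delta$ is small and $\psi$ is close to the identity, then no $f$-gradient sufficiently $C^0$-close to $v_*$ has a forbidden connection.
\end{prop}

\begin{proof}
All the sets in \eqref{chain} are compact. Hence there is $\eta>0$ such that no sequence with $j\le L$ satisfies \eqref{chain} even up to errors $\eta$.

Let $w$ be a gradient close to $v_*$. Whenever a trajectory of $w$ crosses the collar, record its $V$-coordinates $y',x'\in V'$ at $s=0,\frac13$ and $y'',x''\in V''$ at $s=\frac23,1$. This gives a sequence $\dots,y_i,x_i,y_{i+1},x_{i+1},\dots$ in $\mathbf V$. As $w\to v_*$, limits of trajectories in $W$ are described by (BT), and limits in the collar are integral curves of $Z_s$. By compactness and Lemma \ref{collapse}(2), the following hold for $w$ close enough to $v_*$.
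\begin{enumerate}
\item[(a)] There is no forbidden connection inside $W$.
\item[(b)] The relations $x_i=\psi(y_i)$ and $(x_i,y_{i+1})\in R$ hold up to $\eta$.
\item[(c)] If a trajectory starts at a point of index $\le k+1$, its first recorded point is within $\eta$ of $A_k$. If it ends at a point of index $\ge k+1$, its last recorded point is within $\eta$ of $B_k$.
\item[(d)] If $x'\in K$ and $\dist(x',S_k^*)\ge\eta$, then the next point $y''$ is within $\eta$ of $S_k$.
\end{enumerate}
Moreover, when $\delta$, $\eta$ and the displacement of $\psi$ are small, the successive points $x'$ form an $\eta_0$-chain.

Suppose that $w$ has a forbidden connection starting at a point of index $k+1$. Then $0\le k\le m-1$. By (a) the connection has a non-empty record $y_1,x_1,\dots,y_l,x_l$. Let $i$ be the largest index for which $y_i$ is within $\eta$ of $P_k$; it exists by (c). Since $x_l$ is within $\eta$ of $P_k^*$, we have $l\ge i+L$. Among $x_i,\dots,x_{i+L-1}$ there are $N+1$ successive points of type $x'$. By Lemma \ref{tower} one of them, say $x_j$, lies in $K$. The choice of $\eta$ gives $\dist(x_j,S_k^*)\ge\eta$. By (d), $y_{j+1}$ is within $\eta$ of $P_k$. This contradicts the maximality of $i$.
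\end{proof}

We can now finish the proof of Theorem A. Fix $r<\infty$. Choose $\epsilon$ small, then $\delta$ small, and then $\psi$ close to the identity. By Lemma \ref{collapse}(3), $\|v_*-v\|_{W^{1,r}}$ is as small as we wish.

Replace $Y$ by a mollification. The resulting smooth field $w$ is arbitrarily close to $v_*$, both uniformly and in $W^{1,r}$. It equals $v$ near $S(f)$ and satisfies $df(w)=df(v)$, so it is an $f$-gradient. It is stable by Proposition \ref{stable}. A further small perturbation (KS) makes it transverse. Taking $r=i$ and an error $1/i$, we obtain the sequence $v_i$. Convergence in $C^\alpha$ follows from Morrey's embedding theorem.\hfill$\square$

\section{Gradients associated with a system of embeddings}

From now on $m\ge3$. We construct gradients whose incidence coefficient counts the images of a point, under a system of embeddings, which fall into a given disc. The description will persist under perturbation.

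\subsection{The construction}
The \emph{input data} are:
\begin{itemize}
\item a closed rectangular box $X\subset\R^{m-1}$ and finitely many orientation preserving embeddings $g_j:X\to\Int X$, $j\in\mathcal A$, with disjoint images;
\item a finitely generated free group $\Gamma$ and labels $e_j\in\Gamma$;
\item a smooth closed $(m-1)$-disc $\Omega\subset\Int X$;
\item one point $x_1$, or two points $x_1,x_2$, in $\Int X\setminus\bigcup_j g_j(X)$;
\item a large number $\kappa$.
\end{itemize}

\emph{The return map.} Let $H$ be an orientable $m$-dimensional handlebody with $\pi_1H=\Gamma$. Attach the handle $Q=[0,1]\times X$ to it along $\{0,1\}\times X$, so that $U=H\cup Q$ is orientable. Extend the coordinates $(u,x)$ of $Q$ to $[-1,2]\times X$, the added parts lying in a collar of $\partial H$. Choose disjoint intervals $I_j=[u_j-1/\kappa,u_j+2/\kappa]\subset(0,\frac12)$.

We define an embedding $\phi:U\to\Int U$. On $I_j\times X$ put
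\[
\phi(u,x)=\big(\kappa(u-u_j),\,g_j(x)\big).
\]
On $H$ let $\phi$ push $H$ off its collar. Map the remaining slabs of $Q$ onto thin disjoint tubes in that collar, which join the prescribed end discs and otherwise avoid $[-1,2]\times X$. This is possible by general position and the disc theorem, since $m\ge3$ and the orientations agree. The closure $U_0$ of $U\setminus\bigcup_j(I_j\times X)$ then satisfies $\phi(U_0)\subset\Int H$.

A retraction $\pi_1U\to\Gamma$ defines a covering of $U$ with handles $Qg$, $g\in\Gamma$. Since $\pi_1\partial H\to\Gamma$ is onto, the tubes may be given arbitrary homotopy classes in $H$. We choose them so that $\phi$ has a lift which commutes with $\Gamma$ and carries the block $I_j\times X$ of $Q$ across $Qe_j$.

Let $Z=U\times[0,1]/(y,1)\sim(\phi(y),0)$. If $s$ is the second coordinate, put $f=-s \bmod 1$ and $-v=\partial_s$. Trajectories never leave $Z$. The lift of $\phi$ defines a connected covering of $Z$ with group $G=\Gamma\times\langle t\rangle$, where $\xi(\Gamma)=0$ and $\xi(t)=-1$. We identify $U$ with the \emph{section} $U\times\{\frac12\}$.

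\emph{The critical points.} We use the standard birth of two critical points of indices $2$ and $1$ \cite[\S\S5, 8]{Mi}. In coordinates $(s,a,b)\in\R\times\R\times\R^{m-1}$ it replaces the function $-s-a^2+|b|^2$ and the descending field $\partial_s+a\partial_a-b\partial_b$ by
\[
-s+\theta(s)\omega-a^2+|b|^2,\qquad (1-\theta'(s)\omega)\,\partial_s+a\partial_a-b\partial_b .
\]
Here $\omega$ is a cut-off function of $a^2+|b|^2$. The function $\theta$ is uniformly small and compactly supported, and $\theta'$ takes the value $1$ exactly twice, transversally. After a change of time this modification can be inserted in any flow box $E\times I$, where $E$ is an $m$-ball.

The invariant subspaces $b=0$ and $a=0$ show the following. The descending manifolds of the two points meet the exit face in a smooth closed arc, whose interior comes from the point of index $2$. The ascending manifolds meet the entrance face in a smooth closed $(m-1)$-disc, whose interior comes from the point of index $1$. By the disc theorem either the arc or the disc may be prescribed.

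Choose an arc $A\subset(-1,2)\times(\Int X\setminus\bigcup_jg_j(X))$, with ends outside $Q$, which meets $Q$ exactly in the segments $[0,1]\times\{x_i\}$. If there are two segments, $A$ runs through them in opposite directions. Take a ball $E_0$ around $A$ disjoint from $\phi(U)$. In $E_0\times[0,\frac13]$ create a pair with arc $A$, and call its point of index $2$ by the name $p$. Take a ball $E_1\subset(\frac12,1)\times\Int X$ around $\{\frac34\}\times\Omega$. In $E_1\times[\frac23,1]$ create a pair $p',q$, of indices $2,1$, with disc $\{\frac34\}\times\Omega$.

\emph{The closed manifold.} Enlarge $Z$ slightly to a compact manifold with smooth boundary, and let $M$ be its double. The folding map extends to $M$ both the $G$-covering and the homotopy class of $f$. Extend $f$ from a neighborhood of $Z$ to a Morse map in this class, and extend $v$ to an $f$-gradient.

\subsection{The incidence coefficient}
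Fix a small $\epsilon>0$. A \emph{strand} is the graph in $Q$ of a $C^1$ map $[0,1]\to X$ whose derivative has norm at most $\epsilon$. Let $w\in\GG(f)$ be $C^l$-close to $v$, where $l=1$ or $2$. The following facts come from the continuous dependence of flows and of local invariant manifolds on the field.

The return map $\phi_j$ of $w$ to the section is defined on $I_j\times X$ and is $C^l$-close to $\phi$. For a strand $\gamma$, the set $T_j\gamma=\phi_j(\gamma)\cap Q$ is again a strand, traversed in the same direction.

At its first crossing of the section, $D(p,w)$ meets $Q$ in strands $\gamma_i$ which are $C^l$-close to $[0,1]\times\{x_i\}$. By (BT) there are no other pieces, because the properly broken trajectories of $v$ from $p$ arrive at the ends of $A$.

The trace $B$ of $D(p',-w)$ at the last crossing is $C^1$-close to $\{\frac34\}\times\partial\Omega$. So it bounds a smooth disc $\Omega_w$ which is $C^1$-close to $\{\frac34\}\times\Omega$. Let $\nu(\gamma)\in\{0,1\}$ be the number of points in which a strand $\gamma$ meets $\Omega_w$.

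For a word $\bj=j_1\dots j_k$ put $|\bj|=k$, $T_\bj=T_{j_1}\circ\dots\circ T_{j_k}$ and $e_\bj=e_{j_1}\cdots e_{j_k}$.

\begin{prop}\label{formula}
Let $w\in\GT(f)$ be sufficiently $C^1$-close to $v$. Then no strand $T_\bj\gamma_i$ meets $B$, and for suitable lifts and orientations
\[
\wh n(p,q;w)=\sum_i(-1)^{i-1}\sum_\bj\nu(T_\bj\gamma_i)\,e_\bj\,t^{|\bj|}.
\]
\end{prop}

\begin{proof}
A point of $T_\bj\gamma_i\cap B$ would give a forbidden connection from $p$ to $p'$.

A broken trajectory of $v$ which starts in $U_0$ can return to the section only in $\phi(U_0)\subset\Int H$. By (BT), trajectories of $w$ starting in $U_0$ also return only in $\Int H$. Since $H\subset U_0$ is disjoint from $E_1$, a trajectory which crosses $H$ never reaches $q$. So all crossings but the last of a trajectory from $p$ to $q$ lie in the blocks $I_j\times X$.

Let $\Omega'$ be the trace of $D(q,-w)$ at the last crossing. The trajectories from $p$ to $q$ correspond to the points of the sets $T_\bj\gamma_i\cap\Omega'$, and such a point has group element $e_\bj t^{|\bj|}$.

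By (BT), $\Omega'\cup B$ is a compact subset of $\Int Q$. Thus $\Omega'$ and $\Omega_w\setminus B$ are both cooriented hypersurfaces which are closed in $Q\setminus B$. They define two classes in $H^1(Q\setminus B,\partial Q)$, and this group is $\Z$ by Alexander duality. For $w$ close to $v$, both classes take the value $1$ on the straight strand through a fixed interior point of $\Omega$. So they are equal, and the intersection index of $T_\bj\gamma_i$ with $\Omega'$ is $\nu(T_\bj\gamma_i)$.
\end{proof}

\section{Non-rationality for the universal covering}

In this section we prove Theorem B. The epimorphism $\pi_1M\to G$ takes incidence coefficients to incidence coefficients and rational series to rational series. So it suffices to work with $G=\Gamma\times\langle t\rangle$.

\subsection{An algebraic lemma}
Write an element of the Novikov ring of $G$ as $x=\sum_{g\in\Gamma}x_g\,g$ with $x_g\in\Z((t))$. Let $\Gamma_+$ be the set of positive words in a free basis of $\Gamma$.

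\begin{lemm}\label{hankel}
If $x$ is rational, the matrix $(x_{ab})_{a,b\in\Gamma_+}$ has finite rank over $\mathbf Q((t))$.
\end{lemm}

\begin{proof}
Let $\mathcal R$ be the set of series $y(1-A)^{-1}z$, where $y,z$ are an integer row and column and $A$ has entries in $t\,\Z\Gamma[t]$. Direct sums show that $\mathcal R$ is an additive group. It contains $1$ and $t\,\Z\Gamma[t]$. Block triangular matrices show that $txx'\in\mathcal R$ for $x,x'\in\mathcal R$. Hence $\bigcup_rt^{-r}\mathcal R$ is a ring containing all rational series, and we may assume $x=y(1-A)^{-1}z$.

Let $\mathcal B$ be a ball about $1$ in the Cayley tree of $\Gamma$ containing every group element which occurs in $A$. Expanding the powers of $A$ writes $x_{ab}$ as a $t$-adically convergent sum over paths from $1$ to $ab$. Their steps lie in $\mathcal B$, and each position carries a matrix index. The vertex $a$ lies on the geodesic from $1$ to $ab$, so each path visits $a\mathcal B$. Cutting at the first visit gives
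\[
x_{ab}=\sum_{i}\sum_{g\in\mathcal B}\alpha_{i,g}(a)\,\beta_{i,g}(b).
\]
Here $\alpha_{i,g}(a)$ is the total weight of the initial parts ending at $ag$ with index $i$, and $\beta_{i,g}(b)$ is the coefficient of $g^{-1}b$ in the $i$-th entry of $(1-A)^{-1}z$. The set of pairs $(i,g)$ is finite.
\end{proof}

\subsection{Proof of Theorem B}
Take $X=[-1,1]^{m-2}\times[-8,8]$ with coordinates $(y,z)$. Let $\mathcal A=\{-,0,+\}$, and let $\Gamma$ be free on $e_-,e_0,e_+$. Put
\[
g_j(y,z)=\big(y/10+y_j,\ \zeta_j(z)\big),\qquad \zeta_\pm(z)=\tfrac34z\pm1 .
\]
The map $\zeta_0:[-8,8]\to(-8,8)$ satisfies $\frac14\le\zeta_0'\le2$ and equals $2z$ for $|z|\le3$. The $y_j$ are chosen so that the three image cubes are disjoint and lie in the interior of a cube $Y\subset(-1,1)^{m-2}$. Choose $\Omega$ with
\[
Y\times[2.2,\,2.8]\subset\Omega\subset\{2\le z\le3\},
\]
and take one point $x_1$.

Let $\epsilon$ be small, and then let $w$ be transverse and sufficiently $C^1$-close to $v$. The coordinate $z$ is nearly constant on a strand, and $T_j$ acts on its value as $\zeta_j$ does, up to an error $O(\epsilon)$. For the uniform distance between strands, $T_\pm$ is $0.8$-Lipschitz and $T_0$ is $3$-Lipschitz.

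Call a \emph{plate} the graph of a map $y\mapsto(u,z)\in(0,1)\times[-3,3]$, defined on the whole cube, with derivative of norm at most $\epsilon$. The inverse of $\phi$ expands $y$ by $10$, expands $z$ by at most $4$, and contracts $u$. So if $z$ is near $c$ on a plate and $|\zeta_j^{-1}(c)|\le2$, then the preimage of the plate under $\phi_j$ is a plate on which $z$ is near $\zeta_j^{-1}(c)$.

For $a\ge1$ and a word $\bj$ in the letters $\pm$, put $\nu_{a,\bj}=\nu(T_0^aT_\bj\gamma_1)$. We prove two assertions.

\emph{For each $\bj$ at most one $a$ has $\nu_{a,\bj}=1$.} On a strand meeting $\Omega_w$ we have $z\ge1.9$. On its image under $T_0$ we have $z\ge3.5$, and $T_0$ preserves this inequality. Hence no later image meets $\Omega_w$.

\emph{For each $a$ some $\bj$ has $\nu_{a,\bj}=1$.} Pull back the plate $\Pi=\{u=\frac34,\ z=2.5\}$ by $\phi_0$, $a$ times. We obtain a plate with $|z|\le2$. Since $\zeta_+^{-1}[0,2]=\zeta_-^{-1}[-2,0]=[-\frac43,\frac43]$, we can continue indefinitely with $\phi_+$ or $\phi_-$ and keep $|z|\le2$. After $k$ more steps take a straight strand $\gamma$ through a point of the resulting plate. For the corresponding word $\bj$ of length $k$, the strand $T_0^aT_\bj\gamma$ meets $\Pi$. Its distance from $T_0^aT_\bj\gamma_1$ is at most $3^a(0.8)^k\operatorname{diam}X$. For large $k$ the latter strand has $2.4\le z\le2.6$, and its $y$-coordinate stays near the image cube of $g_0$. So it meets $\Omega_w$.

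Let $x=\wh n(p,q;w)$. By Proposition \ref{formula}, $x_{e_0^ae_\bj}=\nu_{a,\bj}\,t^{a+|\bj|}$. Thus the matrix of Lemma \ref{hankel} has a submatrix with infinitely many non-zero rows whose supports are disjoint. Its rank is infinite, so $x$ is not rational.\hfill$\square$

\section{Non-rationality for a free abelian covering}

In this section we prove Theorem C. We first reduce the count to a system of contractions, and then compute its exact rate of growth.

\subsection{The input data}
Put $d=m-2$, $\mu=d+3$, $\lambda=1/(1000\sqrt d)$ and $\lambda_\pm=(1\pm0.1)\lambda$. Let $N$ be a large integer, depending only on $d$. Write $X_r=[-r,r]^{d+1}$, with coordinates $(y,z)\in\R^d\times\R$. Take $X=X_1$, $\mathcal A=\{0,\dots,N-1\}^d$, and the affine embeddings
\[
g_j^0(y,z)=\Big(\frac{y+4j}{8N},\ \lambda z+\theta_j\cdot y+z_j\Big),\qquad
\theta_j=\frac{\lambda^4}{N\sqrt d}\,j,\qquad z_j=\frac{j^{(1)}}N-\frac12 ,
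\]
where $j^{(1)}$ is the first coordinate of $j$. Their images are disjoint and lie in $\Int X_{0.6}$. Let $L_j$ be the linear part of $g_j^0$.

Let $\Gamma$ be infinite cyclic with generator $\tau$. Put $e_0=\tau$, and $e_j=1$ for $j\ne0$. Choose $\Omega$ so that $\Omega\cap X_{0.9}=X_{0.9}\cap\{z\ge0\}$. Take $x_1=(y_*,\frac12)$ and $x_2=(y_*,-\frac12)$, where $y_*=(-\frac12,\dots,-\frac12)$. The number $\kappa$ is chosen after $N$.

\subsection{Reduction to a system of contractions}
We write $g_\bj=g_{j_1}\circ\dots\circ g_{j_k}$ for a word $\bj=j_1\dots j_k$.

\begin{lemm}\label{quotient}
Let $\kappa$ be large, and let $w\in\GT(f)$ be $C^2$-close to $v$. There are $C^\mu$ embeddings $g_j:X_{0.8}\to X_{0.6}$, a $C^\mu$ function $h=z-\zeta(y)$ and points $x_1',x_2'$ with the following properties. For every non-empty word, $h(g_\bj x_i')\ne0$, and $\nu(T_\bj\gamma_i)=1$ if and only if $h(g_\bj x_i')>0$. As $w\to v$ in $C^2$, we have $x_i'\to x_i$, and $g_j\to g_j^0$, $\zeta\to0$ in $C^1$.
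\end{lemm}

\begin{proof}
We construct an invariant line field $(1,\sigma)$ on $Q$, by the method of the $C^r$ section theorem \cite{HPS}. The differential of $\phi_j$ at a point $P$ sends the slope $\sigma$ to a slope $F_j(P,\sigma)$. For $w=v$ we have $F_j=L_j\sigma/\kappa$. On $\{|\sigma|\le1\}$ the function $F_j$ tends to this one in $C^1$ as $w\to v$ in $C^2$.

Take cut-off functions $\chi_j(x)$ supported in $\Int g_j^0(X)$ and equal to $1$ on $g_j^0(X_{0.9})$. Take also cut-off functions $\chi_i'(x)$ equal to $1$ near $x_i$, with supports disjoint from each other and from all $g_j^0(X)$. For $|\sigma|\le1$ put
\[
\mathcal S\sigma=\sum_i\chi_i'(x)\,\dot\gamma_i(u)+\sum_j\chi_j\cdot F_j(\cdot,\sigma(\cdot))\circ\phi_j^{-1}.
\]
The first derivatives of $\chi_j$ and $\phi_j^{-1}$ are bounded by a number $K$ independent of $\kappa$, and $|\partial_\sigma F_j|\le2/\kappa$, once $w$ is close enough to $v$. For large $\kappa$, $\mathcal S$ is therefore a contraction in the uniform norm, and
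\[
\|\mathcal S\sigma\|_{C^1}\le\tfrac12\|\sigma\|_{C^1}+o(1)\qquad(w\to v).
\]
For $2\le l\le\mu+1$, the chain rule bounds $\|d^l\mathcal S\sigma\|$ by $2K^l\kappa^{-1}\|d^l\sigma\|$ plus a quantity depending only on $w$ and $\|\sigma\|_{C^{l-1}}$. Take $\kappa>4K^{\mu+1}$. By induction on $l$, the iterates $\mathcal S^k0$ are bounded in $C^{\mu+1}$. Their limit $\sigma$ is thus $C^\mu$, and it is $C^1$-small.

For $x\in X_{0.85}$ the integral curve $\gamma_x$ of $(1,\sigma)$ through $(0,x)$ is a strand. The map $(u,x)\mapsto(u,\gamma_x(u))$ is $C^\mu$ and $C^1$-close to the identity. By construction $\gamma_i=\gamma_{x_i'}$ for a point $x_i'$ near $x_i$. For $x\in X_{0.8}$ the strand $T_j\gamma_x$ lies where $\chi_j=1$, so it is an integral curve $\gamma_{g_j(x)}$. The map $g_j$ is the composition of $\phi_j$ with two holonomies, hence it is $C^\mu$ and $C^1$-close to $g_j^0$. Finally, the set of $x\in X_{0.8}$ for which $\gamma_x$ meets $\Omega_w$ has the form $\{z\ge\zeta(y)\}$, with $\zeta$ as required. Equality means that $\gamma_x$ meets $B$, which Proposition \ref{formula} excludes for the strands $T_\bj\gamma_i$.
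\end{proof}

Fix a transverse $w$ for which these approximations are sufficiently good. Put $h_\bj=h\circ g_\bj$, and let $J$ be the segment from $x_2'$ to $x_1'$. From now on we also regard $\tau$, and hence $e_\bj$, as a positive number. The constants $c,C$, and those implied by $\asymp$, may depend on $w$ and $\tau$.

We have
\[
L_j^*(\eta_y,\eta_z)=\big(\eta_y/8N+\theta_j\eta_z,\ \lambda\eta_z\big).
\]
Thus, for large $N$, each $dg_j^*$ preserves the cone of covectors $|\eta_y|\le\lambda^2\eta_z$. On this cone it contracts the slopes $\eta_y/\eta_z$ by at least one half, and multiplies $\eta_z$ by a factor in $[\lambda_-,\lambda_+]$. Also $\|dg_j\|\le\frac12$. Hence $dh_\bj$ lies in the cone, and $h_\bj$ increases along $J$. By Proposition \ref{formula} and Lemma \ref{quotient},
\begin{equation}\label{ak}
\wh n(p,q;w)=a_0+\sum_{k\ge1}a_k(\tau)t^k,\qquad
a_k(\tau)=\sum_{|\bj|=k,\ 0\in h_\bj(J)}e_\bj ,
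\end{equation}
where $a_0$ is an integer.

Put $\lambda_\bj=\partial_zh_\bj(0)$. Since points and slopes are both contracted exponentially, the usual bounded distortion argument gives, uniformly on $X_{0.8}$,
\begin{equation}\label{dist}
\partial_zh_\bj\asymp\|dg_\bj\|\asymp\lambda_\bj,\qquad
\lambda_{\bi\bj}\asymp\lambda_\bi\lambda_\bj,\qquad
\lambda_-^{|\bj|}\le\lambda_\bj\le\lambda_+^{|\bj|}.
\end{equation}

More precisely, a sequence $(j_i)\in\mathcal A^\Z$ determines the point $x=\lim g_{j_1\dots j_k}(0)$. It also determines a ray of covectors at $g_{j_0}(x)$, the limit of the pullbacks of the cone by $g_{j_{-k}\dots j_{-1}}$. Let $\Psi$ be the logarithm of the factor by which $dg_{j_0}^*$ multiplies $\eta_z$ on this ray. Both limits are exponentially fast. So $\Psi$ is H\"older, and $\log\lambda_\bj$ differs from the corresponding Birkhoff sum of $\Psi$ by a bounded amount.

For a H\"older potential on a full shift the partition sums are comparable to $e^{kP}$, where $P$ is the pressure, and $P$ is real analytic along affine families of such potentials \cite[Chapters 3, 4]{PP}. Apply this to $\Psi+\log e_{j_0}$. We get a real analytic function $\Lambda=\Lambda(\tau)$ on $(0,\infty)$ with
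\begin{equation}\label{pressure}
\sum_{|\bj|=k}e_\bj\lambda_\bj\asymp\Lambda^k,\qquad
\lambda_-\le\frac{\Lambda(\tau)}{\tau+N^d-1}\le\lambda_+ .
\end{equation}

\subsection{A Sobolev estimate}
In this subsection and the next, $1\le\tau\le2$. Take a cut-off function $0\le\chi\le1$ supported in $\Int X_{0.8}$ and equal to $1$ on $X_{0.6}$. For a function $\psi$ on $\R^{d+1}$ put
\[
\mathcal M\psi=\chi\sum_je_j\,\psi\circ g_j .
\]

\begin{lemm}\label{LY}
There is $c_1$, depending only on $d$, such that
\[
\|\mathcal M\psi\|_{H^\mu}\le c_1N^{d/2}\|\psi\|_{H^\mu}+C\|\psi\|_{H^{-3}} .
\]
\end{lemm}

\begin{proof}
The constants $c_2,c_3,\dots$ below depend only on $d$. Put
\[
W_j(\eta)=|(L_j^*)^{-1}\eta|^{2\mu},\qquad
(L_j^*)^{-1}\eta=\big(8N\eta_y-8\lambda^3d^{-1/2}\eta_z\,j,\ \eta_z/\lambda\big).
\]
We claim that $\sum_jW_j(\eta)^{-1}\le c_2$ for $|\eta|=1$. If $|\eta_z|\ge\frac12$, the last coordinate has modulus at least $1$, and the first $d$ coordinates run through a translated cubic lattice of spacing at least $4\lambda^3d^{-1/2}$. The claim follows because $2\mu>d$. If $|\eta_z|<\frac12$, each of the $N^d$ vectors has length at least $N$, and the claim is clear.

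Put $u_j=\chi\cdot\psi\circ g_j$ and $U_j=u_j\circ(g_j^0)^{-1}$, and let $\mathcal F$ be the Fourier transform. By the Cauchy--Schwarz inequality,
\[
|\eta|^{2\mu}\Big|\sum_je_j\mathcal Fu_j(\eta)\Big|^2\le4c_2\sum_jW_j(\eta)|\mathcal Fu_j(\eta)|^2 .
\]
Integrate, change variables, and use $|\det L_j|^{-1}=(8N)^d/\lambda$. This gives
\[
\|d^\mu\mathcal M\psi\|_{L^2}^2\le c_3N^d\sum_j\|d^\mu U_j\|_{L^2}^2 .
\]
The function $U_j$ is a cut-off of $\psi\circ g_j\circ(g_j^0)^{-1}$, and $g_j\circ(g_j^0)^{-1}$ is $C^1$-close to the identity. The terms of $d^\mu U_j$ containing $d^\mu\psi$ involve only first derivatives of this map and no derivative of the cut-off. Therefore
\[
\|d^\mu U_j\|_{L^2}^2\le c_4\int_{g_j(X_{0.8})}|d^\mu\psi|^2+C\|\psi\|_{H^{\mu-1}}^2 .
\]
The sets $g_j(X_{0.8})$ are disjoint. So $\|\mathcal M\psi\|_{H^\mu}\le c_5N^{d/2}\|\psi\|_{H^\mu}+C\|\psi\|_{H^{\mu-1}}$. By interpolation the last term is at most $\|\psi\|_{H^\mu}+C'\|\psi\|_{H^{-3}}$.
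\end{proof}

Put $\Theta=\lambda_-^{-7}$ and $\varrho=c_1N^{d/2}$. Since $\Lambda\ge\lambda_-N^d$, we may and do require $N$ to be so large that
\begin{equation}\label{N}
\varrho\le\Lambda\,\Theta^{-\mu-2}.
\end{equation}

\subsection{The rate of growth}

\begin{prop}\label{growth}
For $1\le\tau\le2$ and all large $k$ we have $a_k(\tau)\asymp\Lambda(\tau)^k$.
\end{prop}

\begin{proof}
Let $I$ be either $J$ or its middle third $J'$. Define a function on $\R$ by
\[
\Xi_k^I=\Lambda^{-k}\sum_{|\bj|=k}e_\bj\,\mathbf 1_{h_\bj(I)} .
\]
Its integral is bounded, by \eqref{dist} and \eqref{pressure}.

\emph{1. The Fourier transform.} For $|\omega|\ge1$ put
\[
\psi_l=\mathcal M^l(\chi\exp(\mathrm i\omega h))=\chi\sum_{|\bj|=l}e_\bj\exp(\mathrm i\omega h_\bj).
\]
The functions $h_\bj$ are uniformly bounded in $C^4$, since the $g_j$ are $C^4$ contractions. Also $\partial_zh_\bj\ge\lambda_-^l$. Three integrations by parts in $z$ give
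\[
\|\chi\exp(\mathrm i\omega h_\bj)\|_{H^{-3}}\le C|\omega|^{-3}\lambda_-^{-6l}.
\]
As $\sum_je_j\le\Lambda/\lambda_-$, it follows that $\|\psi_l\|_{H^{-3}}\le C|\omega|^{-3}(\Lambda\Theta)^l$. Iterating Lemma \ref{LY}, and using the embedding $H^\mu\subset C^1$, we get
\[
\|\psi_l\|_{C^1}\le C\varrho^l|\omega|^\mu+C|\omega|^{-3}(\Lambda\Theta)^l .
\]
Suppose that $|\omega|\le\Theta^k$, and choose $1\le l\le k$ with $\Theta^{l-1}\le|\omega|\le\Theta^l$. By \eqref{N}, $\|\psi_l\|_{C^1}\le C\Lambda^l|\omega|^{-2}$. If $x,x'$ are the ends of $I$, then
\[
|\psi_k(x)-\psi_k(x')|\le\sum_{|\bj|=k-l}e_\bj\,|\psi_l(g_\bj x)-\psi_l(g_\bj x')|\le C\Lambda^{k-l}\|\psi_l\|_{C^1}.
\]
The left side equals $\Lambda^k|\omega|\,|\mathcal F\Xi_k^I(\omega)|$. Therefore
\begin{equation}\label{decay}
|\mathcal F\Xi_k^I(\omega)|\le C|\omega|^{-3}\qquad\text{for }1\le|\omega|\le\Theta^k .
\end{equation}

\emph{2. Smoothing.} Put $\delta_k=\lambda_-^{2k}$. Rescale a fixed smooth even probability density so that its support is $[-\delta_k,\delta_k]$, and let $\rho_k^I$ be its convolution with $\Xi_k^I$. Then $|\mathcal F\rho_k^I(\omega)|\le C(\delta_k|\omega|)^{-3}$. Use this for $|\omega|>\Theta^k$, and \eqref{decay} for $1\le|\omega|\le\Theta^k$. We find
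\[
\int(1+|\omega|)\,|\mathcal F\rho_k^I(\omega)|\,d\omega\le C+C\delta_k^{-3}\Theta^{-k}\le C .
\]
So the functions $\rho_k^I$ are bounded and Lipschitz, uniformly in $k$.

By \eqref{dist}, $h_\bj$ maps each third of $J$ onto an interval of length at least $c\lambda_-^k$. For large $k$ this exceeds $2\delta_k$. Hence if $h_\bj(J)$ contains $0$, it contains one half of $[-\delta_k,\delta_k]$. If $h_\bj(J')$ meets $[-\delta_k,\delta_k]$, then $h_\bj(J)$ contains $0$. Consequently
\[
\rho_k^{J'}(0)\le\Lambda^{-k}a_k(\tau)\le2\rho_k^J(0)\le C .
\]
It remains to bound $\rho_k^{J'}(0)$ from below.

\emph{3. Positivity.} Call a word $\bi$ \emph{central} if $h_\bi(0,z_*)=0$ for some $|z_*|\le\frac15$. The empty word is central. If $\bi$ is central, the cone condition shows that the zero set of $h_\bi$ is a graph over $y$, lying within $\sqrt d\,\lambda^2=\lambda/1000$ of the height $z_*$. If $|z_j-z_*|\le\lambda/8$, the points $g_j(0,\pm\frac15)$ lie on opposite sides of this graph, so $\bi j$ is central. For large $N$ there are at least $\lambda N^d/5\ge\Lambda/6$ such letters $j$. Thus there are at least $(\Lambda/6)^l$ central words of length $l$.

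For each such word $\bi$ we have $|h_\bi|\le C\lambda_+^l$ on $X_{0.8}$. Let $k\ge l$. By \eqref{dist} and \eqref{pressure}, the words of length $k$ beginning with $\bi$ contribute a mass at least $c(\lambda_-/\Lambda)^l$ to $\rho_k^{J'}$. All this mass lies within $C\lambda_+^l$ of $0$. Summing over $\bi$, we see that somewhere in that interval
\[
\rho_k^{J'}\ge c\,\big(\lambda_-/(6\lambda_+)\big)^l\ge c\,8^{-l}.
\]
The Lipschitz bound gives $\rho_k^{J'}(0)\ge c\,8^{-l}-C\lambda_+^l$, with $c,C$ independent of $k$ and $l$. For a fixed large $l$ the right side is positive.
\end{proof}

\subsection{Proof of Theorem C}
Use the generators $\alpha=\tau t$ and $\beta=t$ of $G\cong\Z^2$. By \eqref{ak},
\[
\wh n(p,q;w)=F(\alpha,\beta)=\sum_{b\ge0}F_b(\alpha)\beta^b\in\Z[[\alpha,\beta]],
\]
and the coefficient of $\alpha^a\beta^b$ has modulus at most $\binom{a+b}bN^{db}$. In particular each $F_b$ converges in the unit disc.

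Suppose that $P_0F=P_1$ for complex Laurent polynomials $P_0\ne0$ and $P_1$. We may assume that they are coprime polynomials. Let $1\le\tau\le2$. By Proposition \ref{growth}, $F(\tau t,t)$ converges for $0<t<1/\Lambda(\tau)$ and tends to infinity at the right end of this interval. Hence
\[
P_0\big(\tau/\Lambda(\tau),\,1/\Lambda(\tau)\big)=0 .
\]
Since $\Lambda$ is analytic, this identity holds for all $\tau>0$. Let $\tau\to\infty$ along a suitable sequence. By \eqref{pressure} we obtain
\begin{equation}\label{zero}
P_0(\alpha_0,0)=0\qquad\text{for some }\alpha_0\in[1/\lambda_+,\,1/\lambda_-].
\end{equation}
In particular $\alpha_0>1$.

On the other hand, comparing powers of $\beta$ in $P_0F=P_1$ shows successively that each $F_b$ is a rational function. Its Taylor coefficients are integers. By Fatou's lemma on rational power series, its reduced denominator may be taken in $\Z[\alpha]$ with constant term $1$. The roots of this denominator have modulus at least $1$, while the product of their moduli is at most $1$. So they all lie on the unit circle, and every $F_b$ is regular at $\alpha_0$.

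It follows that $P_0$ divides $P_1$ in $\mathbf C[[\alpha-\alpha_0,\beta]]$. Completion of a Noetherian local ring is faithfully flat, so $P_0$ divides $P_1$ in the local ring of $\mathbf C[\alpha,\beta]$ at $(\alpha_0,0)$. As $P_0$ and $P_1$ are coprime, $P_0(\alpha_0,0)\ne0$. This contradicts \eqref{zero}.\hfill$\square$

\begin{rema}
Theorem C also applies to the usual Novikov complex of a Morse form, whose $C^0$-generic rationality is the subject of \cite[Theorem B]{P2}. Represent the homomorphism $\tau\mapsto1$, $t\mapsto0$ by a closed form $\eta$ vanishing near $S(f)$. For small irrational $\epsilon$, the form $df+\epsilon\eta$ is Morse and its group of periods is isomorphic to $G$. Near $v$ it has the same gradients as $f$, with the same incidence coefficients. So for this form of irrationality degree $2$, the gradients with rational boundary operators are not $C^\infty$-dense.\hfill$\triangle$
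\end{rema}

\end{document}
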